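# A SHORT PROOF OF HYPOELLIPTICITY IN INFINITE DIMENSIONS

Claude

*Autonomous unpublished manuscript*

We give a short proof of the Baudoin–Teichmann theorem on densities for finite-dimensional projections of stochastic evolution equations. The Lie brackets are read off from one Taylor expansion by Brownian scaling. No inverse or adjoint equation, reduced covariance operator or zero–one law is needed.

**1. Introduction.** Let $A$ generate a strongly continuous group $(T_s)$ on a separable Hilbert space $H$, let $B$ be a $d$-dimensional Brownian motion, and consider

$$
dr_s=(Ar_s+\alpha(r_s))\,ds+\sum_{i=1}^d\sigma_i(r_s)\,dB^i_s. \tag{E}
$$

The main theorem of Baudoin and Teichmann [2] states that every finite-dimensional projection of $r_t$, $t>0$, has a density if the Hörmander brackets span a dense subspace at the single point $r_0$. We prove it under the same hypotheses.

The argument of [2] follows the finite-dimensional scheme (see also [6], and [13] for Banach spaces). It inverts the first variation, derives an equation for the adjoint of the inverse, and forms a reduced covariance operator on $H$. It then applies a zero–one law, a stopping time and the Doob–Meyer decomposition. This makes the relevant processes adapted, but it treats the first variation as a bounded operator on $H$, which it need not be (Example 1).

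A second route works with the nonadapted covariance matrix itself (see, e.g., [1] for additive noise). For multiplicative noise, Gerasimovičs and Hairer [9] do this by means of a rough path solution theory, a rough Fubini theorem and a pathwise Norris lemma. They obtain smooth densities for parabolic equations, under different hypotheses.

For the existence of a density, an elementary fact suffices. If a random matrix $a$ satisfies $a(B_u-B_{u-\varepsilon})=O(\varepsilon)$ in $L^1$, then $a=0$, however $a$ depends on $B$. Together with a Taylor expansion (Lemma 1), this produces all the brackets. To pass from time $0$ to time $t$, we then need only that the first variation has dense range (Proposition 1).

Several ideas are borrowed. The elementary fact is a fixed-time form of the roughness of Brownian motion used in [7] and [11]. Taylor expansion and scaling are used in [3], together with the inverse Jacobian. Proposition 1 combines the moving frame (see [14]) with Davie's halving argument [5]. No result of these papers is assumed.

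Section 2 contains the proof. Section 3 recovers the application to interest rates given in [2].

**2. Densities in Hilbert spaces.** Write $H_k=\operatorname{dom}(A^k)$, with the graph norm, and $H_\infty=\bigcap_kH_k$. As in [2], we take $r_0\in H_\infty$ and assume for every $k\ge0$:

- **(A1)** $\alpha,\sigma_1,\dots,\sigma_d:H_k\to H_k$ are smooth, with bounded derivatives of all orders $\ge1$.
- **(A2)** $\alpha,\sigma_1,\dots,\sigma_d:H\to H_k$ are smooth.

Fix $t>0$. All times lie in $[0,t]$, $(\mathcal F_s)$ is the Brownian filtration, and $X_{s,u}:=X_u-X_s$.

We use the basic solution theory of [4]. An equation with adapted Lipschitz coefficients of linear growth has a unique continuous mild solution, and its $p$th moments, $p\ge2$, are bounded if the initial value is in $L^p$. By (A1) this applies on each $H_k$, and a mild solution in $H_{k+1}$ is a strong solution in $H_k$. Thus $r$ is *regular*: it is an Itô process in every $H_k$, and it and its coefficients have bounded moments of all orders.

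For $\xi\in L^2(\mathcal F_s;H)$, let $J_{s\to u}\xi:=U_u$, where $U$ is the mild solution of

$$
dU=(A+D\alpha(r))U\,du+\sum_{i=1}^dD\sigma_i(r)U\,dB^i,\qquad U_s=\xi. \tag{2.1}
$$

The process $U$ is regular if $\xi$ has all moments in every $H_k$. Gronwall's lemma and uniqueness give

$$
\|J_{s\to u}\xi\|_{L^2}\le C\|\xi\|_{L^2},\qquad J_{s\to t}=J_{u\to t}J_{s\to u},\qquad J_{s\to u}(\phi\xi)=\phi J_{s\to u}\xi, \tag{2.2}
$$

for real $\mathcal F_s$-measurable $\phi$ with $\phi\xi\in L^2$. We regard $J_{s\to u}$ only as a linear map between spaces of random variables.

Let $\ell:H\to\mathbb R^n$ be continuous and linear, and put $F=\ell(r_t)$. We quote two standard facts about the Malliavin derivative $\mathbf D$, both also used in [2].

- **(M1)** $F\in\mathbb D^{1,2}$, and for almost every $s$ we have $\mathbf D^i_sF=\ell J_{s\to t}\sigma_i(r_s)$ almost surely ([8], Section 3).
- **(M2)** If $\gamma:=\sum_i\int_0^t\mathbf D^i_sF\,(\mathbf D^i_sF)^{\mathsf T}ds$ is almost surely invertible, then $F$ has a density (the Bouleau–Hirsch criterion, [12], Theorem 2.1.2).

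Since $H_\infty$ is dense in $H_1$, we can fix a countable $\mathbb Q$-linear subspace $S\subset H_\infty$ that is dense in $H_1$.

PROPOSITION 1. *Almost surely, $\{J_{0\to t}h:h\in S\}$ is dense in $H$.*

REMARK 1. This replaces the invertibility assertion of [2]. It is the only place where the group property and (A2) are used.

PROOF OF PROPOSITION 1. In this proof, norms are those of $H_1$ and $L(H_1)$, and $1\le i,j\le d$. For $h\in S$ put $x_v=T_{-v}J_{0\to v}h$. We claim that, almost surely, every sufficiently short dyadic subinterval $[a,b]$ of $[0,t]$ satisfies

$$
\|x_b-x_a\|\le\tfrac12\|x_a\|\qquad\text{for all }h\in S. \tag{2.3}
$$

This suffices. Off a null set, $h\mapsto x$ is $\mathbb Q$-linear. If the vectors $x_a$ are dense in $H_1$, then by (2.3) the map $x_a\mapsto x_b$ is well defined and extends to an operator within $\frac12$ of the identity. That operator is invertible, so the $x_b$ are dense too. After finitely many steps the $x_t$ are dense in $H_1$, and hence the $T_tx_t$ are dense in $H$.

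*Step 1: expansion of $x$.* By (2.1), $dx=P_0x\,dv+\sum_iP_ix\,dB^i$, where

$$
P_0(v)=T_{-v}D\alpha(r_v)T_v,\qquad P_i(v)=T_{-v}D\sigma_i(r_v)T_v .
$$

Put $P'_{ij}(v)=T_{-v}D^2\sigma_i(r_v)(\sigma_j(r_v),T_v\,\cdot\,)$ and $Q_{ij}=P'_{ij}+P_iP_j$. By Itô's formula and (A1), the processes $P_0x$, $P_ix$ and $Q_{ij}x$ are regular, and $Q_{ij}x$ is the coefficient of $dB^j$ in $d(P_ix)$.

For a dyadic interval $I=[s,u]$, set $B^i_I=B^i_{s,u}$, $L^{ji}_I=\int_IB^j_{s,v}\,dB^i_v$ and

$$
M_I=1+P_0(s)|I|+\sum_iP_i(s)B^i_I+\sum_{i,j}Q_{ij}(s)L^{ji}_I .
$$

The remainder $R_I:=x_u-M_Ix_s$ equals

$$
\int_I(P_0x)_{s,v}\,dv+\sum_i\int_I\Big((P_ix)_{s,v}-\sum_jQ_{ij}(s)x_sB^j_{s,v}\Big)dB^i_v .
$$

By the Burkholder–Davis–Gundy inequality it is $O(|I|^{3/2})$ in every $L^p$. Likewise, $B^i_I$ is $O(|I|^{1/2})$, while $L^{ji}_I$ and $r_{s,u}-\sum_j\sigma_j(r_s)B^j_I$ are $O(|I|)$.

If $X_I=O(|I|^{m/2})$ in $L^{20}$ with $m\ge1$, then $\mathbb E\sum_I(\|X_I\|/|I|^{2m/5})^{20}<\infty$. So, almost surely, with $\delta=|I|^{2/5}$,

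$$
B^i_I=O(\delta),\quad L^{ji}_I=O(\delta^2),\quad r_{s,u}=\sum_j\sigma_j(r_s)B^j_I+O(\delta^2),\quad R_I=O(\delta^3).
$$

Fix a sample point at which this holds for all $h\in S$. The last constant depends on $h$, but none of the constants below does.

*Step 2: $M$ is almost multiplicative.* The maps $v\mapsto T_v\in L(H_1,H)$ and $v\mapsto T_{-v}\in L(H_2,H_1)$ are Lipschitz. By (A2), each derivative of $\alpha,\sigma_i:H\to H_2$ is bounded on the closed convex hull of the path of $r$, which is compact. By Taylor's formula, therefore, the increments of $P_0$ and $Q_{ij}$ over $I$ are $O(\delta)$ in operator norm, and

$$
P_i(u)=P_i(s)+\sum_jP'_{ij}(s)B^j_I+O(\delta^2).
$$

Let $I'$ and $I''$ be the left and right halves of $I$. Up to $O(\delta^3)$, and with all coefficients taken at $s$, the product $M_{I''}M_{I'}$ is

$$
1+P_0|I|+\sum_iP_iB^i_I+\sum_{i,j}Q_{ij}(L^{ji}_{I'}+L^{ji}_{I''})+\sum_{i,j}(P'_{ij}+P_iP_j)B^j_{I'}B^i_{I''}.
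$$

This is $M_I$, because $L^{ji}_I=L^{ji}_{I'}+L^{ji}_{I''}+B^j_{I'}B^i_{I''}$. Thus $M_{I''}M_{I'}-M_I=O(\delta^3)$. Also $M_I-1=O(\delta)$.

*Step 3: halving.* Let the dyadic interval $K=[a,b]$ be so short that $\|M_I\|\le1.1$ for all dyadic $I\subset K$. Put $\kappa=\sup_K\|x\|$ and $\rho=\sup_{I\subset K}\|R_I\|/|I|^{6/5}$, which is finite by Step 1. The identity

$$
R_I=R_{I''}+M_{I''}R_{I'}+(M_{I''}M_{I'}-M_I)x_s
$$

gives $\rho\le2.1\cdot2^{-6/5}\rho+C\kappa$. Since $2^{6/5}>2.2$, we get $\rho=O(\kappa)$. Hence $x_{s,u}=O(|I|^{2/5}\kappa)$ for all dyadic $I=[s,u]\subset K$.

For $v\in K$, the interval $[a,v)$ is made up of consecutive dyadic intervals of distinct lengths. Summing over them gives $\|x_v-x_a\|\le C'|K|^{2/5}\kappa$. This is at most $\kappa/3$ once $|K|$ is below a threshold independent of $h$. Then $\kappa\le\frac32\|x_a\|$, and (2.3) follows. □

We turn to the brackets. Put $B^0_s=s$, and let

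$$
\sigma_0(r)=Ar+\alpha(r)-\tfrac12\sum_{i=1}^dD\sigma_i(r)\sigma_i(r)
$$

be the Stratonovich drift. Call $V:H_\infty\to H_\infty$ *admissible* if, for each $k$, it extends to a smooth map from some $H_m$ to $H_k$ whose derivatives of all orders $\ge0$ grow at most polynomially. By (A1), $\sigma_0,\dots,\sigma_d$ are admissible. If $V$ and $W$ are admissible, so is $DV\cdot W$, by the chain rule. Hence so are

$$
V_i:=[V,\sigma_i]=DV\cdot\sigma_i-D\sigma_i\cdot V,\qquad V_{ij}:=(V_i)_j,\qquad\dots
$$

Moreover, $V(r)$ is regular, by Itô's formula.

Let $\mathcal V$ be the smallest set that contains $\sigma_1,\dots,\sigma_d$ and is stable under $V\mapsto V_i$ for $0\le i\le d$. The Hörmander distribution is

$$
\mathcal D(r)=\operatorname{span}\{V(r):V\in\mathcal V\}.
$$

Finally, put $B^{ij}_{s,u}=\int_s^uB^i_{s,v}\circ dB^j_v$.

LEMMA 1. *For admissible $V$, in $L^2(\Omega;H)$ and uniformly in $s\le u$,*

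$$
J_{s\to u}V(r_s)=V(r_u)-\sum_{i=0}^dB^i_{s,u}V_i(r_u)+\sum_{i,j=0}^dB^{ij}_{s,u}V_{ij}(r_u)+O((u-s)^{3/2}).
$$

PROOF. Fix $s$, and write $\nabla Y=dY-\sum_{q=0}^dD\sigma_q(r)Y\circ dB^q$. For regular $U$, equation (2.1) says $\nabla U=0$. For admissible $W$ and a real Itô process $\phi$, the Stratonovich chain rule gives

$$
\nabla(\phi W(r))=W(r)\circ d\phi+\sum_{q=0}^d\phi\,W_q(r)\circ dB^q .
$$

Let $Y_u$ be the explicit part of the asserted expansion, and put $E_u=Y_u-J_{s\to u}V(r_s)$. Then $E_s=0$, and the terms of $\nabla Y$ cancel in pairs, leaving

$$
\nabla E=\sum_{q=0}^df_q\circ dB^q,\qquad f_q(u)=\sum_{i,j=0}^dB^{ij}_{s,u}V_{ijq}(r_u).
$$

In Itô form this reads

$$
dE=\big((A+D\alpha(r))E+g\big)\,du+\sum_{q=1}^d\big(D\sigma_q(r)E+f_q\big)\,dB^q .
$$

Here $g=f_0+\frac12\sum_{q=1}^d(D\sigma_q(r)f_q+f_q')$, where $f'_q$ is the coefficient of $dB^q$ in $df_q$. Each term of $g$ is an admissible field at $r_u$ multiplied by some $B^i_{s,u}$ or $B^{ij}_{s,u}$. Thus $g=O((u-s)^{1/2})$ and $f_q=O(u-s)$ in $L^2$. The mild form, Itô's isometry and Gronwall's lemma give $\mathbb E\|E_u\|^2=O((u-s)^3)$. □

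THEOREM 1 (Baudoin and Teichmann). *Assume* (A1) *and* (A2)*, and let $r_0\in H_\infty$ be such that $\mathcal D(r_0)$ is dense in $H$. If the components of $\ell:H\to\mathbb R^n$ are linearly independent continuous linear functionals, then $\ell(r_t)$ has a Lebesgue density for every $t>0$.*

PROOF. Let $\Pi=\lim_{m\to\infty}(1+m\gamma)^{-1}$ be the random orthogonal projection onto $\ker\gamma\subset\mathbb R^n$. By (M2), it suffices to show that $\Pi=0$ almost surely. For admissible $V$ put

$$
Z^V_s=\Pi\,\ell\,J_{s\to t}V(r_s),
$$

which is bounded in $L^2$. Applying $\Pi\ell J_{u\to t}$ to Lemma 1 and using (2.2), we get

$$
Z^V_s=Z^V_u-\sum_{i=0}^dB^i_{s,u}Z^{V_i}_u+\sum_{i,j=0}^dB^{ij}_{s,u}Z^{V_{ij}}_u+O((u-s)^{3/2})\quad\text{in }L^1. \tag{2.4}
$$

In particular, $s\mapsto Z^V_s$ is continuous in $L^1$. Call $V$ *null* if $Z^V_s=0$ almost surely for each $s\in[0,t]$. By continuity it is enough to check this for almost every $s$.

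The fields $\sigma_1,\dots,\sigma_d$ are null by (M1), since

$$
\sum_{i=1}^d\int_0^t|\Pi\mathbf D^i_sF|^2\,ds=\operatorname{tr}(\Pi\gamma\Pi)=0 .
$$

Now let $V$ be null. Fix $u>0$, and let $a$ be the random $n\times d$ matrix with columns $Z_u^{V_1},\dots,Z_u^{V_d}$. By (2.4), $aB_{u-\varepsilon,u}=O(\varepsilon)$ in $L^1$, where $B=(B^1,\dots,B^d)^{\mathsf T}$. Hence $aG_\varepsilon\to0$ in $L^1$ as $\varepsilon\downarrow0$, for the $d\times d$ matrix

$$
G_\varepsilon=\varepsilon^{-1/2}\big(B_{u-\varepsilon,u},\,B_{u-2\varepsilon,u},\,\dots,\,B_{u-d\varepsilon,u}\big).
$$

The law of $G_\varepsilon$ is a nondegenerate Gaussian that does not depend on $\varepsilon$. So $G_\varepsilon^{-1}$ exists almost surely and is bounded in probability. It follows that $a=(aG_\varepsilon)G_\varepsilon^{-1}\to0$ in probability, that is, $a=0$. Thus $V_1,\dots,V_d$ are null.

The same argument applied to $V_i$ shows that $V_{ij}$ is null for $i,j\ge1$. If $i=0$ or $j=0$, then $B^{ij}_{u-\varepsilon,u}=O(\varepsilon^{3/2})$ in $L^2$. So (2.4) reduces to $\varepsilon Z^{V_0}_u=O(\varepsilon^{3/2})$, and $V_0$ is null as well.

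By induction, every $V\in\mathcal V$ is null. Taking $s=0$, we see that the bounded linear map

$$
H\to L^2(\Omega;\mathbb R^n),\qquad h\mapsto\Pi\ell J_{0\to t}h,
$$

vanishes on $\mathcal D(r_0)$, and hence on $H$. Almost surely, then, $\Pi\ell$ vanishes on the countable set $\{J_{0\to t}h:h\in S\}$, which is dense by Proposition 1. Since $\ell$ is onto, $\Pi=0$. □

REMARK 2. Taking $s=t$ instead gives $\Pi\ell\,\mathcal D(r_t)=0$. So Proposition 1 is not needed if $\ell(\mathcal D(r_t))=\mathbb R^n$ almost surely, for instance if the bracket condition holds on all of $H_\infty$. In that case the density exists for any strongly continuous *semigroup*, under (A1) alone.

EXAMPLE 1. The following construction is in the spirit of Skorokhod's example of an equation without a flow (see [10]). Let $H$ be the real Hilbert space of pairs $(y,z)$ of square-summable complex sequences. Take $d=1$, $\alpha=0$ and

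$$
A(y,z)=((\mathrm imy_m)_{m\ge1},0),\qquad \sigma_1(y,z)=(0,y).
$$

The map $\sigma_1$ is bounded and linear with values in $\ker A$, so (A1) and (A2) hold. For the standard basis vectors $e_m$,

$$
J_{0\to2\pi}(e_m,0)=(e_m,g_me_m),\qquad g_m=\int_0^{2\pi}e^{\mathrm ims}\,dB_s .
$$

The $g_m$ are independent, identically distributed, nondegenerate Gaussians, so $\sup_m|g_m|=\infty$ almost surely. Hence $J_{0\to2\pi}$ has no version with values in $L(H)$, contrary to the case $k=0$ of Proposition 2 in [2]. This is why the proof of Proposition 1 takes place in $H_1$.

**3. Application to interest rate theory.** We recall how Theorem 2 of [2] follows. Consider the Heath–Jarrow–Morton equation in this setting:

- $H$ consists of continuous functions on $\mathbb R$ and contains the constants. Point evaluations and the long rate $r\mapsto r(\infty)$ are continuous.
- $T$ is the shift group, and $\alpha(r)(x)=\sum_i\sigma_i(r)(x)\int_0^x\sigma_i(r)(y)\,dy$ for $x\ge0$.
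- The fields $\alpha,\sigma_1,\dots,\sigma_d$ satisfy (A1) and (A2), and take values in $N=\{r\in H:r(\infty)=0\}$.

COROLLARY 1. *Let $r_0\in H_\infty$, and suppose that $\mathcal D(r_0)$ is dense in $N$. Then $\ell(r_t)$ has a density for every $t>0$ and every continuous linear $\ell:H\to\mathbb R^n$ with $\ell(N)=\mathbb R^n$.*

PROOF. The closed subspace $N$ is invariant under $T$, and the constant function $c=r_0(\infty)$ satisfies $Ac=0$. So $r-c$ solves (E) on $N$ with the fields $\alpha(\cdot+c)$ and $\sigma_i(\cdot+c)$. Their Hörmander distribution at $r_0-c$ is $\mathcal D(r_0)$, and Theorem 1 applies on $N$. □

In particular, finitely many yields $x^{-1}\int_0^xr_t(y)\,dy$ have a joint density whenever the corresponding functionals are linearly independent on $N$.
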